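\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{.--}{ }{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\br}[2]{[\![#1,#2]\!]}

\title{Pyramidal integrable systems are quantizable}
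\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $f=(f_1,\dots,f_n):(\CC^{2n},0)\to(\CC^n,0)$ be a holomorphic
integrable system, so that $\{f_i,f_j\}=0$ for all $i,j$. A quantization of
$f$ is a family of formal series $F_i=f_i+O(\hbar)$ which commute for the
Moyal product. We prove that {\em every pyramidal integrable system has a
quantization}. A system is pyramidal if, for each $k$, the points of
$f^{-1}(0)$ where $f$ has rank at most $k$ form a set of dimension at most
$k$. This condition plays for integrable systems the role that an isolated
critical point plays for functions. For two degrees of freedom it asks only
that $f^{-1}(0)$ be a reduced surface and that $df_1$ and $df_2$ have no
common zero off the origin.

In general the functions $f_i$ have to be corrected by terms of higher order
in $\hbar$; examples go back to Hietarinta \cite{Hi}. For non-degenerate
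singularities, Vey's normal form \cite{Ve} reduces the problem to quadratic
Hamiltonians. The general obstruction theory is due to Garay and van Straten
\cite{GS2}. Their obstructions, the anomaly classes, lie in the second
cohomology module $H^2(f)$ of the relative version of the Lagrangian de Rham
complex of Sevenheck and van Straten \cite{SS}. For a pyramidal system the
modules $H^k(f)$ are finitely generated, by a theorem of Garay \cite{Ga1},
and the anomaly classes are torsion. Garay and van Straten conclude that a
pyramidal system is quantizable {\em provided that $H^2(f)$ is
torsion-free}. They expect all the $H^k(f)$ to be free, as they are for
$n=1$ by the theorem of Brieskorn and Sebastiani \cite{Br,Se}. To our
knowledge, it has remained open whether torsion, or a non-zero anomaly, can
occur. We show that $H^2(f)$ is always torsion-free. The paper is organized
as follows.

Section 1 contains the definition of the complex, Garay's finiteness theorem
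and a lemma on first integrals.

Section 2 is topological. A generic linear subspace $Y$ of dimension $n+1$
cuts the fibres of $f$ in a family of curves. We prove that the first
cohomology of the Milnor fibre of $f$ is a direct summand, as a local
system, of the first cohomology of these curves. The projector is obtained
by averaging vanishing cycles over the holonomy of the Hamiltonian flows.
This is a local analogue of the classical splitting of the cohomology of a
hyperplane section into a fixed part and a vanishing part.

In section 3 we use the projector to attach a class in $H^1(f)$ to every
$1$-cochain, closed or not. This excludes torsion of $H^2(f)$ in codimension
at least two. Torsion in codimension one is excluded by a computation on the
fibres of corank one.

Section 4 gives the quantization theorem. For quasi-homogeneous systems it
produces commuting differential operators with polynomial coefficients.

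\section{Notations and Preliminaries}

We give $\CC^{2n}$ its standard symplectic form $\omega$, with Poisson
bracket $\{\ ,\ \}$, and we write $\cO$ for its sheaf of holomorphic
functions. We fix a germ $f:(\CC^{2n},0)\to(\CC^n,0)$ with $\{f_i,f_j\}=0$.
The letter $S$ denotes a small polydisc centred at $0$ in $\CC^n$, and
$A=\cO_{S,0}$. For $n=1$ there is no commutation relation to be satisfied,
so we suppose $n\geq 2$.

\subsection{The Lagrangian de Rham complex}

The Hamiltonian vector fields $\xi_i=\{f_i,\cdot\}$ commute and are tangent
to the fibres of $f$. At each point they span a space whose dimension is the
rank of $f$. Their flows preserve $f$, hence also the image of $df$. We put
$$L=f^{-1}(0),\qquad \Sigma_k=\{x\mid \operatorname{rank}d_xf\leq k\},
\qquad \Sigma=\Sigma_{n-1}.$$

The {\em Lagrangian de Rham complex} of $f$ (cf. \cite{SS,GS2}) is the
Koszul complex of the operators $\xi_i$:
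$$\cC^k=\cO\otimes_{\CC}{\textstyle\bigwedge^k}\CC^n,\qquad
\delta=\sum_{i=1}^n\xi_i\otimes(e_i\wedge\cdot).$$
Thus $(\delta u)_i=\{f_i,u\}$ and
$(\delta g)_{ij}=\{f_i,g_j\}-\{f_j,g_i\}$. The differential is
$f^{-1}\cO_S$-linear. We denote by $\cH^k$ the cohomology sheaves of
$\cC^\bullet$, by $C^\bullet$ its stalk at the origin, and by $H^k(f)$ the
$A$-module $H^k(C^\bullet)$.

Outside $\Sigma$ the $\xi_i$ are a basis of the relative tangent bundle.
There $\cC^\bullet$ is the relative de Rham complex, a resolution of
$f^{-1}\cO_S$. A $1$-cochain $g$ corresponds to the relative $1$-form
$\alpha_g$ with $\alpha_g(\xi_i)=g_i$.

\subsection{Pyramidal systems}

\begin{definition}
(cf. \cite{Ga1,GS2}) The system $f$ is {\em pyramidal} if
$\dim_0(\Sigma_k\cap L)\leq k$ for $k=0,\dots,n$.
\end{definition}

From now on $f$ is pyramidal. By semicontinuity, the same inequalities hold
for all fibres near the origin. Hence $f$ is flat, and its fibres are
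generically reduced complete intersections, so they are reduced. The locus of
rank exactly $k$ in a fibre has dimension at most $k$ and is invariant under
the flows. It is therefore a $k$-dimensional manifold, possibly empty, whose
tangent spaces are spanned by the $\xi_i$.

\begin{lemma}\label{collar}
Let $0<\varepsilon'<\varepsilon''$ be small, and let $S$ be small with
respect to them. Near the shell
$\{\varepsilon'\leq|x|\leq\varepsilon''\}\cap f^{-1}(S)$ there is a real
vector field $v$ with $v(|x|)=1$ which is a $C^\infty$ combination of the
real and imaginary parts of the $\xi_i$.
\end{lemma}

\begin{pf}
By the curve selection lemma, near the origin the function $|x|^2$ has no
critical point on the locus of rank $k$ of $L\setminus\{0\}$. So a field with
the required properties exists near each point of the compact set
$L\cap\{\varepsilon'\leq|x|\leq\varepsilon''\}$. We glue these fields by a
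partition of unity and shrink $S$.
\end{pf}

The flow of $v$ preserves $f$ and its rank. It identifies the shell, over
$S$, with the product of an interval and the part on which
$|x|=\varepsilon'$.

For $\varepsilon$ small, and $S$ small with respect to $\varepsilon$, we
denote by
$$X\subset\Xb\subset X^+$$
the intersections of $f^{-1}(S)$ with the balls $|x|<\varepsilon$,
$|x|\leq\varepsilon$ and $|x|<2\varepsilon$. We write $\Xb_s$ for the fibre
of $\Xb$ over $s$. We will shrink $\varepsilon$, and then $S$, a finite
number of times without further notice. Let
$$\cR^k=R^kf_*(\cC^\bullet|_X),\qquad \cR_+^k=R^kf_*(\cC^\bullet|_{X^+}).$$

\begin{theorem}\label{garay}
(Garay \cite{Ga1}; see also \cite{Ga2,GS2}) The $\cO_S$-modules $\cR^k$ and
$\cR^k_+$ are coherent, and the natural maps from their stalks at $0$ to
$H^k(f)$ are isomorphisms.
\end{theorem}

\subsection{First integrals}

\begin{lemma}\label{integrals}
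Let $x\in X^+$, $s=f(x)$, and let $\fa$ be an ideal of $\cO_{S,s}$. If
$u\in\cO_x$ satisfies $\xi_i(u)\in\fa\cO_x$ for all $i$, then
$u\in f^*\cO_{S,s}+\fa\cO_x$.
\end{lemma}

\begin{pf}
We choose a connected neighbourhood $N$ of $x$ in its fibre along which the
hypothesis holds, a point $x'\in N\setminus\Sigma$, and a local section
$\sigma$ of $f$ through $x'$. Subtracting $u\circ\sigma\circ f$ from $u$, we
may suppose that $u\circ\sigma=0$.

Let $\fm$ be the maximal ideal of $\cO_{S,s}$ and $\fa_k=\fa+\fm^k$. Suppose
that $u\in\fa_k\cO$ along $N$. By flatness, the class of $u$ modulo
$\fa_{k+1}\cO$ is a section of $(\fa_k/\fa_{k+1})\otimes_\CC\cO_N$. It is
killed by the $\xi_i$, which span the tangent spaces on a dense open subset
of the reduced connected space $N$. So it is constant, and it vanishes at
$x'$. By induction $u\in\fa_k\cO_x$ for every $k$, and Krull's intersection
theorem gives $u\in\fa\cO_x$.
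\end{pf}

\begin{corollary}\label{flat}
We have $\cH^0=f^{-1}\cO_S$. For every $x$, the module
$\cC^1_x/\delta\cC^0_x$ is flat over $\cO_{S,f(x)}$, and its submodule
$\cH^1_x$ is torsion-free. The $A$-module $H^1(f)$ is reflexive.
\end{corollary}

\begin{pf}
The first assertion is the case $\fa=0$ of the lemma. Put $s=f(x)$. The
extension $\cO_{S,s}\to\cO_x$ is faithfully flat, so $\cO_x/\cO_{S,s}$ is
flat. By the lemma, the map $\delta:\cO_x/\cO_{S,s}\to\cC^1_x$ is injective
and remains so modulo every ideal $\fa$. Hence its cokernel is flat.

Finally, $H^1(f)$ is the kernel of the map of flat modules
$C^1/\delta C^0\to C^2$. So every regular sequence of length at most two in
$A$ is weakly regular on $H^1(f)$. This module is finitely generated, and
therefore reflexive.
\end{pf}

\section{Vanishing cycles of a pyramidal system}

Cohomology is taken with complex coefficients. For Milnor fibrations and
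Picard--Lefschetz theory we refer to \cite{AGV,Lo}.

\subsection{A transversal family of curves}\label{family}

We choose a linear subspace $Y\subset\CC^{2n}$ of codimension $n-1$ which,
away from the origin, is transversal to $L\setminus\Sigma$ and to analytic
stratifications of $\Sigma$ and of $\Sigma\cap L$. By Sard's theorem almost
every subspace has this property. Then $Y\cap\Sigma\cap L\subset\{0\}$ near
the origin, and $f|_Y$ defines a complete intersection curve with at most an
isolated singularity. Its critical set $C_Y$ is finite over $S$, has
dimension at most $n-1$, and contains $\Sigma\cap Y$. We put
$\Yb=Y\cap\Xb$.

Let $Y_{n-1}=Y$. For $k\leq n-2$ we choose a linear subspace $Y_k$ of
codimension $k$ with $Y_k\cap\Sigma_k\cap L\subset\{0\}$ near the origin.
The set $D_k=f(\Sigma_k\cap Y_k)$ is analytic, as the image of a finite map.
It has dimension at most $k$, because $f$ has rank at most $k$ on $\Sigma_k$.

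\begin{lemma}\label{meets}
Let $s\in S$ and $k\leq n-1$. The closure of each connected component $Z$ of
the locus of rank $k$ of $\Xb_s$ meets $Y_k$.
\end{lemma}

\begin{pf}
Let $\ell:\CC^{2n}\to\CC^k$ be linear with kernel $Y_k$. There is a
neighbourhood $N$ of the origin, inside the ball of radius $\varepsilon$,
such that $(\ell,f)$ is a finite map from $\Sigma_k\cap N$ to a product of
polydiscs $Q\times S_1$. Let $\varepsilon'$ be the radius of a closed ball
contained in $N$. If $S$ is small enough, the flow of lemma \ref{collar}
shows that $Z$ contains a point $x$ of this ball.

The irreducible component of $\Sigma_k\cap N\cap f^{-1}(s)$ through $x$ has
dimension $k$ and is finite over $Q$. So it maps onto $Q$, and it meets
$Y_k$. Its points of rank $k$ form a dense connected subset, which is
contained in $Z$.
\end{pf}

We fix a reduced hypersurface $D\subset S$ through $0$ which contains $f(C_Y)$
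and $D_0,\dots,D_{n-2}$. By lemmas \ref{collar} and \ref{meets}, $\Xb$ is a
locally trivial fibration with smooth fibres over $S\setminus D$. The same is
true of $\Yb$. Let $V$ and $W$ be the local systems on $S\setminus D$ with
stalks $H^1(\Xb_s)$ and $H^1(\Yb_s)$, and let
$$\iota:V\longrightarrow W$$
be the restriction. By the relative Poincar\'e lemma, the sheaves $\cR^k$ and
$\cR^k_+$ are locally free on $S\setminus D$, and there
$\cR^1=\cR^1_+=V\otimes\cO_S$.

Put $Z_s=\Sigma\cap\Xb_s$. We say that a point $s\in D$ is {\em general} if:
\begin{enumerate}
\item[(i)] $D$ is smooth at $s$, and $s\notin D_k$ for $k\leq n-2$;
\item[(ii)] the image of $d(f|_Y)$ is $T_sD$ at every point of $C_Y$ over $s$;
\item[(iii)] $Y$ meets $Z_s$ transversally.
\end{enumerate}
By (i) and lemma \ref{meets}, $f$ has rank $n-1$ along $Z_s$. So $Z_s$ is a
compact manifold with boundary, of complex dimension $n-1$, and each of its
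components meets $Y$.

The points of $D$ which are not general lie in an analytic set of dimension
at most $n-2$. For (ii), this holds because the finite map $C_Y\to S$ is
generically an immersion. For (iii), let $x$ be a generic point of an
$(n-1)$-dimensional component of $\Sigma\cap Y$. By the choice of $Y$, the
set $\Sigma$ is smooth at $x$, and the tangent space of $\Sigma\cap Y$ is
$T_x\Sigma\cap Y$. The map $df$ is injective on this space, so
$T_xZ_{f(x)}\cap Y=0$.

A linear change of the $f_i$ does not alter our problem. We choose linear
coordinates $(p,t)\in\CC^{n-1}\times\CC$ on the base, and write
$f=(f',f_n)$, with the following two properties. The $t$-axis meets $D$ only
at $0$. It is also transversal to the image of $df$ at a generic point of
each $(n-1)$-dimensional component of $\Sigma\cap L$. The critical points of
$f'$ on $f'^{-1}(0)$ then lie in $\Sigma\cap L$, and
\begin{equation}\label{dimcrit}
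\dim\{x\in f'^{-1}(0)\mid f'\mbox{ is not a submersion at }x\}\leq n-2.
\end{equation}

We take $S=S'\times\Delta$, with $D$ contained in the product of $S'$ and a
smaller disc. Let $\lambda\subset\CC^{n-1}$ be a generic line through $0$.
For $p\in\lambda$ small and non-zero, the disc $\Delta_p=\{p\}\times\Delta$
meets $D$ transversally at general points $s_1,\dots,s_m$. These points tend
to $0$ with $p$, and each irreducible component of $D$ contains one of them.
By the Zariski--van Kampen argument, the map
\begin{equation}\label{pi1}
\pi_1(\Delta_p\setminus D)\longrightarrow\pi_1(S\setminus D)
\end{equation}
is surjective. All the statements of this section and of \ref{codimone} hold
for every sufficiently small $p\in\lambda\setminus\{0\}$.

\subsection{Fibres of corank one}\label{corankone}

Let $s$ be one of the points $s_j$, and $U$ a small neighbourhood of $s$ in
$S$. By (ii), the surface $Y_p=Y\cap f'^{-1}(p)$ is smooth along $\Yb_s$. The
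image of $df$ is $T_sD$ at the points of $Z_s\cap Y$, hence at all points of
$Z_s$. So $f'$ is a submersion along $\Xb_s$.

For $x\in C_Y$ over $s$, let $M_x$ be the Milnor fibre of $f|_Y$ at $x$. It
is the Milnor fibre of the isolated plane curve singularity defined by $f_n$
on $Y_p$. Put $\Phi_x=H^1(M_x)$; we also regard it as a local system on
$U\setminus D$. The Brieskorn module
$$B_x=\omega_{Y/S,x}/d\cO_{Y,x}$$
is the stalk at $s$ of a coherent sheaf on $U$. Integration over cycles
identifies this sheaf with $\Phi_x\otimes\cO_S$ on $U\setminus D$
(cf. \cite{Gr}, \cite[ch.~8]{Lo}).

The fields $\xi_1,\dots,\xi_{n-1}$ define a foliation near $\Xb_s$, and $f$
is constant on its leaves. The components of $Z_s$ are pieces of leaves, and
$Y$ is a transversal at each point of $Z_s\cap Y$. So a path in $Z_s$ between
two such points $x,x'$ has a holonomy $(Y,x)\to(Y,x')$, which is an
isomorphism over $S$. Let $\Gamma(x,x')$ be the set of isomorphisms
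$\Phi_x\to\Phi_{x'}$ induced by these holonomies.

\begin{lemma}\label{local}
\begin{enumerate}
\item[a)] On $\Xb_s$ we have $\cH^k=0$ for $k\geq2$, and $\cH^1$ is a locally
constant sheaf on $Z_s$, extended by zero. For $x\in Z_s\cap Y$, restriction
of forms to $Y$ gives an isomorphism $\cH^1_x\cong B_x$.
\item[b)] The reduced cohomology of the local Milnor fibres of $f_n$ on
$f'^{-1}(p)$, along $\Xb_s$, is concentrated in degree one. It forms a local
system $\Phi$ on $Z_s$, with stalk $\Phi_x$ at $x\in Z_s\cap Y$.
\item[c)] Parallel transport in $\cH^1$ and in $\Phi$ is given by holonomy.
The sets $\Gamma(x,x')$ are finite, and the map $B_x\to B_{x'}$ induced by a
holonomy depends only on its class in $\Gamma(x,x')$.
\end{enumerate}
\end{lemma}

\begin{pf}
Near a point of $Z_s$, we complete the functions $p_i=f_i$, $i<n$, to Darboux
coordinates $(p,q,y_1,y_2)$. As $f_n$ commutes with the $p_i$, it is a
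function $H(y_1,y_2,p)$. Let $\cO'$ be the sheaf of functions which do not
depend on $q$. By the Poincar\'e lemma in the variables $q$, the inclusion of
the subcomplex
$$\cO'\stackrel{\{H,\cdot\}}{\longrightarrow}\cO'e_n$$
in $\cC^\bullet$ is a quasi-isomorphism. The cochain $ue_n$ corresponds to the
relative form $\pm u\,dy_1\wedge dy_2/dH$. So this subcomplex is the inverse
image of the complex $\cO\to\omega_{\,\cdot/S}$ on the local space of leaves.
Likewise, the local Miln or fibre of $f_n$ is the product of a polydisc and
the Milnor fibre on the space of leaves. This gives a), b) and the first
assertion of c).

The group of germs of biholomorphisms which preserve a function with an
isolated critical point acts on the cohomology of its Milnor fibre through a
finite group \cite[\S13.2]{He}. We apply this to $f_n$ on $(Y_p,x)$ and find
that $\Gamma(x,x)$, hence $\Gamma(x,x')$, is finite.

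The module $B_x$ is torsion-free by a) and corollary \ref{flat}. So it embeds
in the germs of sections of $\Phi_x\otimes\cO_S$ on $U\setminus D$. Since
$U\setminus D$ is connected, a holonomy which acts trivially on one stalk of
the local system $\Phi_x$ acts trivially on $B_x$.
\end{pf}

Let $\Phi_s$ be the direct sum of the $\Phi_x$ for $x\in C_Y$ over $s$. We
define a projector $P_s$ of $\Phi_s$ as follows. It is zero on the summands
with $x\notin Z_s$. If $x'$ belongs to a component $Z$ of $Z_s$, then
\begin{equation}\label{average}
(P_s\varphi)_{x'}=\frac{1}{|Z\cap Y|}\sum_{x\in Z\cap Y}
\frac{1}{|\Gamma(x,x')|}\sum_{\gamma\in\Gamma(x,x')}\gamma\,\varphi_x .
\end{equation}
Every component of $Z_s$ meets $Y$, so evaluation at the points of
$Z_s\cap Y$ identifies $H^0(Z_s,\Phi)$ with the image $\Phi'_s$ of $P_s$. By
lemma \ref{local} c), formula (\ref{average}) also defines a projector of
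$\bigoplus_{x\in Z_s\cap Y}B_x$. We denote it by $P_s$ too. Its image is
$H^0(Z_s,\cH^1)$.

\subsection{The Splitting Theorem}

We choose a base point $s_0\in\Delta_p\setminus D$ and a distinguished system
of paths from $s_0$ to $s_1,\dots,s_m$. We write $\Phi_j,\Phi'_j,P_j$ for the
objects attached to $s_j$, and $T_j$ for the monodromy around $s_j$.
Transport along the $j$-th path, followed by restriction to the Milnor
fibres $M_x$, defines a map
$$\can_j:W_{s_0}\longrightarrow\Phi_j .$$
A class on $\Xb_{s_0}$ restricts in the same way to the local Milnor fibres
at all points of $Z_{s_j}$, and gives a global section of $\Phi$. Therefore
$\can_j\iota$ takes values in $\Phi'_j$.

\begin{proposition}\label{count}
The map $(\can_j\iota)_j:V_{s_0}\to\bigoplus_{j}\Phi'_j$ is bijective. The
kernel of $\can_j\iota$ is the image of the specialization map
$H^1(\Xb_{s_j})\to V_{s_0}$.
\end{proposition}

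\begin{pf}
Let $T=\Xb\cap f^{-1}(\Delta_p)$. We first prove that $H^1(T)=H^2(T)=0$.

The space $f'^{-1}(\lambda)$ is a complete intersection of dimension $n+2$,
so its constant sheaf shifted by $n+2$ is perverse. Hence the vanishing
cycles of the function $f':f'^{-1}(\lambda)\to\lambda$, suitably shifted, are
perverse \cite[\S\S5.1, 5.2, 6.1]{Di}. By (\ref{dimcrit}) their support has
dimension at most $n-2$. It follows that the Milnor fibre
$$M=\{|x|\leq\rho\}\cap f'^{-1}(p),\qquad |p|\ll\rho\ll\varepsilon,$$
has no reduced cohomology in degrees less than $(n+1)-(n-2)=3$.

We take $\rho$ so small that $M\subset T$. Then we take $\eta>0$ so small that
lemma \ref{collar} applies to the shell $\rho\leq|x|\leq\varepsilon$ for
$|t|\leq\eta$ and $p$ small. Finally we take $p$ so small that all the $s_j$
lie in $|t|<\eta$. Put $T'=M\cap\{|f_n|\leq\eta\}$. The inclusion
$T'\subset T$ is a homotopy equivalence: we first retract onto
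$T\cap\{|f_n|\leq\eta\}$, using the fibration over $S\setminus D$, and then
follow the flow of lemma \ref{collar}. This inclusion factors through $M$,
which proves the vanishing.

Let $T^{(j)}$ be the part of $T$ over a small disc centred at $s_j$, and
$s'_j$ a point of that disc on the $j$-th path. The vanishing and excision
give
$$V_{s_0}\cong H^2(T,\Xb_{s_0})\cong\bigoplus_jH^2(T^{(j)},\Xb_{s'_j}).$$
By proper base change, the $j$-th summand is the first hypercohomology group
of $\Xb_{s_j}$ with coefficients in the vanishing cycles of $f_n$ on $T$. The
sphere $|x|=\varepsilon$ does not modify these vanishing cycles, because of
the product structure given by lemma \ref{collar}. By lemma \ref{local} b),
the $j$-th summand is therefore $H^0(Z_{s_j},\Phi)=\Phi'_j$, and the map to it
is $\can_j\iota$. The last assertion is the exact sequence of the pair
$(T^{(j)},\Xb_{s'_j})$, since $H^1(T^{(j)})=H^1(\Xb_{s_j})$.
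\end{pf}

\begin{theorem}\label{splitting}
There is a morphism of local systems $P:W\to V$ on $S\setminus D$ such that
$$P\iota=\mathrm{id},\qquad \can_j\,\iota P=P_j\can_j\quad(j=1,\dots,m).$$
\end{theorem}

\begin{pf}
By proposition \ref{count}, the second formula defines a linear map
$P:W_{s_0}\to V_{s_0}$, and this map satisfies the first formula. By
(\ref{pi1}), it is enough to prove that $P$ commutes with each $T_j$.

The dual $\Phi_j^*$ is the direct sum of the groups $H_1(M_x)$. Let
$\sigma_j:\Phi_j^*\to W_{s_0}$ send a cycle $a$, transported to $\Yb_{s_0}$,
to the class $\langle a,\cdot\rangle$, where $\langle\ ,\ \rangle$ is the
intersection form of the curve $\Yb_{s_0}$. The Picard--Lefschetz formula is
\begin{equation}\label{PL}
T_j-1=\sigma_j\,\theta_j\,\can_j\qquad\mbox{on }W_{s_0},
\end{equation}
where $\theta_j:\Phi_j\to\Phi_j^*$ is, up to sign, the sum of the transposed
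variation operators of the $M_x$. The map $\theta_j$ is bijective
\cite[ch.~2]{AGV}, and it is natural for isomorphisms of germs of functions.
The transpose $P_j^*$ is given by formula (\ref{average}) in homology, so
$$\theta_jP_j=P_j^*\theta_j .$$
Thus $\theta_j$ maps $\Phi'_j$ onto $E'_j=\operatorname{im}P_j^*$, and
$\ker P_j$ onto $E''_j=\ker P_j^*$. The space $E''_j$ is the annihilator of
$\Phi'_j$, and $E'_j$ is the annihilator of $\ker P_j$.

We claim that $\langle E'_k,E''_j\rangle=0$ for all $j,k$. Let $a\in E'_k$.
By proposition \ref{count} we can write $a=\theta_k\can_k\iota(\zeta)$ with
$\zeta\in V_{s_0}$. By (\ref{PL}),
$$\sigma_k(a)=(T_k-1)\iota(\zeta)=\iota(T_k\zeta-\zeta).$$
Hence $\can_j\sigma_k(a)$ belongs to $\Phi'_j$ and vanishes on $E''_j$. This
is the claim.

The intersection form is skew-symmetric. So, for $a\in E''_j$, the class
$\can_k\sigma_j(a)$ vanishes on $E'_k$; that is, it lies in $\ker P_k$. This
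holds for every $k$, and hence $P\sigma_j(E''_j)=0$.

Now let $\zeta\in W_{s_0}$. The element $\can_j(\zeta-\iota P\zeta)$ lies in
$\ker P_j$. By (\ref{PL}) we obtain $P(T_j-1)(\zeta-\iota P\zeta)=0$, and so
$$P(T_j-1)\zeta=P\iota\,(T_j-1)P\zeta=(T_j-1)P\zeta .$$
\end{pf}

\section{The second cohomology module}

\subsection{Torsion in codimension one}\label{codimone}

\begin{proposition}\label{generic}
Let $s$ be one of the points $s_j$.
\begin{enumerate}
\item[a)] The map $\HH^1(\Xb_s,\cC^\bullet)\to H^0(Z_s,\cH^1)$ is surjective.
\item[b)] The $\cO_{S,s}$-module $\HH^2(\Xb_s,\cC^\bullet)$ is torsion-free.
\end{enumerate}
\end{proposition}

\begin{pf}
On the compact polyhedron $\Xb_s$, the sheaf $\cH^0$ is constant with stalk
$\cO_{S,s}$. By lemma \ref{local} a) we have an exact sequence
\begin{multline*}
\HH^1(\Xb_s,\cC^\bullet)\to H^0(Z_s,\cH^1)\stackrel{d_2}{\longrightarrow}
H^2(\Xb_s)\otimes\cO_{S,s}\\
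\to\HH^2(\Xb_s,\cC^\bullet)\to H^1(Z_s,\cH^1).
\end{multline*}
The module $H^0(Z_s,\cH^1)=P_s(\bigoplus B_x)$ is the stalk of a coherent
sheaf which equals $\Phi'_s\otimes\cO_S$ on $U\setminus D$. The map from
$(\cR^1_+)_s$ to this module factors through $\HH^1(\Xb_s,\cC^\bullet)$. On
$U\setminus D$ it becomes the map
$V\otimes\cO_S\to\Phi'_s\otimes\cO_S$, which is surjective by proposition
\ref{count}. So the image of $d_2$ is a torsion submodule of a free module.
Hence $d_2=0$, which proves a).

By lemma \ref{local} c), the restriction of $\cH^1$ to a component $Z$ of
$Z_s$ becomes constant on a finite covering $\widetilde Z$. By transfer,
$H^1(Z,\cH^1)$ is a direct summand of $H^1(\widetilde Z)\otimes B_x$, where
$x\in Z\cap Y$. So it is torsion-free, and b) follows from the exact
sequence.
\end{pf}

\begin{corollary}\label{height}
The annihilator of a non-zero torsion element of $H^2(f)$ has height at
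least two.
\end{corollary}

\begin{pf}
By theorem \ref{garay}, such an element is the germ of a torsion section of
$\cR^2_+$. Let $\chi$ be the image of this section in $\cR^2$. The support of
$\chi$ is an analytic subset of $D$. For $p$ small, the map
$(\cR^2_+)_{s_j}\to(\cR^2)_{s_j}$ factors through the torsion-free module
$\HH^2(\Xb_{s_j},\cC^\bullet)$, so $\chi$ vanishes at each $s_j$. Therefore
its support contains no irreducible component of the germ $(D,0)$.
\end{pf}

\subsection{The class of a $1$-cochain}

Let $g$ be a $1$-cochain, not necessarily closed. Put
$df=df_1\wedge\dots\wedge df_n$, and let $\ell_1,\dots,\ell_{n-1}$ be linear
equations of $Y$. If $\tau_1,\dots,\tau_n$ are the relative forms dual to the
$\xi_i$, then $\tau_1\wedge\dots\wedge\tau_n\wedge df$ is a non-zero constant
multiple of $\omega^n$. Therefore, up to a constant factor,
$$\alpha_g\wedge d\ell_1\wedge\dots\wedge d\ell_{n-1}\wedge df=
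\det(g,\delta\ell_1,\dots,\delta\ell_{n-1})\,\omega^n .$$
The right hand side is holomorphic everywhere. This means that the
restriction of $\alpha_g$ to $Y$ is a section of $\omega_{Y/S}$.

If $g$ is defined near $\Xb$, then $\alpha_g$ is closed on the smooth curves
$\Yb_s$. It thus defines a section $[g]_Y$ of $W\otimes\cO_S$ on
$S\setminus D$. It also defines an element of $B_x$ for each $x\in C_Y$.

\begin{lemma}\label{growth}
Let $s$ be a general point of $D$ at which $D$ is transversal to the
$t$-direction, and let $g$ be a $1$-cochain defined near $\Xb_s$. Consider a
small slit disc centred at $s$ in the $t$-direction, and a flat family
$\gamma(t)$ of $1$-cycles in the fibres of $\Yb$ over it. Then the function
$\int_{\gamma(t)}\alpha_g$ has a bounded primitive.
\end{lemma}

\begin{pf}
Over the disc, $Y$ is a smooth surface near $\Yb_s$, and $\alpha_g=\Omega/dt$
for a holomorphic $2$-form $\Omega$. The curve $\Yb_s$ has a basis of Stein
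neighbourhoods, and $H^2(\Yb_s)=0$. So $\Omega=d\beta$ near $\Yb_s$, with
$\beta$ a holomorphic $1$-form. The function $\int_{\gamma(t)}\beta$ is a
primitive of $\int_{\gamma(t)}\alpha_g$ \cite[ch.~10]{AGV}.

By Hardt's triviality theorem \cite[ch.~9]{vdD}, the slit disc is a finite
union of connected subanalytic sets over each of which $\gamma(t)$ can be
represented by a subanalytic family of cycles. By the Cauchy--Crofton formula
the lengths of these cycles are bounded. Hence so is $\int_{\gamma(t)}\beta$.
\end{pf}

\begin{proposition}\label{retraction}
There is an $\cO(S)$-linear map
$$r:\Gamma(\Xb,\cC^1)\longrightarrow\Gamma(S,\cR^1)$$
which sends every cocycle to its cohomology class.
\end{proposition}

\begin{pf}
On $S\setminus D$ we put $r(g)=P[g]_Y$. This is a section of
$V\otimes\cO_S=\cR^1$, and it depends linearly on $g$. If $g$ is a cocycle
with class $[g]$, then $[g]_Y=\iota[g]$ and $r(g)=[g]$. We must show that
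$r(g)$ extends to $S$.

By corollary \ref{flat}, $\cR^1$ is reflexive near $0$, so it is the kernel of
a map between free sheaves of finite rank. Thus $r(g)$ is a tuple of
holomorphic functions on $S\setminus D$. By Hartogs' theorem, it is enough to
extend it across one smooth point of each irreducible component of $D$. We do
this at the points $s=s_j$.

Let $\beta\in\bigoplus_{x\in Z_s\cap Y}B_x$ be the element defined by $g$.
Then $P_s\beta$ belongs to $H^0(Z_s,\cH^1)$. By proposition \ref{generic} a),
it comes from a class in $\HH^1(\Xb_s,\cC^\bullet)$. The compact set $\Xb_s$
has a basis of Stein neighbourhoods, so this class is represented by a cocycle
$z$ defined near $\Xb_s$. On $U\setminus D$ we consider
$$w=r(g)-[z]=P[g-z]_Y .$$
The identity $\can_j\iota P=P_j\can_j$ is an identity between morphisms of
local systems on $U\setminus D$. It gives
$$\can_j\iota(w)=P_s\beta-P_s\beta=0 .$$
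By proposition \ref{count}, $w$ is a section of $V'\otimes\cO_S$, where
$V'\subset V$ is the constant local system given by the image of
$H^1(\Xb_s)$. In a basis of $V'$, the coordinates of $w$ are single-valued
holomorphic functions on $U\setminus D$.

As $P$ is a morphism of local systems, each coordinate is a linear
combination, with constant coefficients, of periods of $\alpha_{g-z}$ on the
fibres of $\Yb$. All points of $D\cap U$ satisfy the hypotheses of lemma
\ref{growth}. So each coordinate has a bounded primitive on each slit disc in
the $t$-direction centred at such a point. Its Laurent expansion along $D$
then has no polar part.

Hence $w$ is the restriction of an element of
$H^1(\Xb_s)\otimes\cO_{S,s}=H^1(\Xb_s,\cH^0)$. This element has an image in
$(\cR^1)_s$, and so does $z$. Therefore $r(g)=w+[z]$ extends across $s$.
\end{pf}

\begin{theorem}\label{main}
If $f$ is a pyramidal integrable system, the $A$-module $H^2(f)$ is
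torsion-free.
\end{theorem}

\begin{pf}
We first show that the module of coboundaries $\delta C^1$ is flat. It is the
quotient of the flat module $N=C^1/\delta C^0$ by $H^1(f)$. So we have to
check that
$$H^1(f)\cap\fa N=\fa H^1(f)$$
for every ideal $\fa$ of $A$. Let $z$ be a cocycle with
$z=\sum a_ig_i+\delta u$, where $a_i\in\fa$ and $g_i\in C^1$. We choose
$\varepsilon$ and $S$ so that all these germs are defined near $\Xb$.
Proposition \ref{retraction} gives $[z]=\sum a_i\,r(g_i)$, which belongs to
$\fa H^1(f)$.

Now suppose that $\chi\in C^2$ is a cocycle whose class is torsion and
non-zero. By corollary \ref{height}, this class is killed by a regular
sequence $h_1,h_2$ of $A$. The elements $\beta_i=h_i\chi$ lie in
$\delta C^1$ and satisfy $h_2\beta_1=h_1\beta_2$. By flatness,
$\beta_1=h_1\beta$ for some $\beta\in\delta C^1$. Then $\chi=\beta$, which is
a contradiction.
\end{pf}

\begin{remark}
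The proof shows that $H^1(f)$ is a pure submodule of a flat module. So it is
free, and $H^1(f)\otimes_A\CC$ injects into the first cohomology of
$C^\bullet\otimes_A\CC$. For the module $H^1(f)$, compare \cite{GS1}.
\end{remark}

\section{Quantization}

\subsection{The anomaly classes}

Let $*$ be the Moyal product on $\cO[[\hbar]]$, normalized so that
$$\br{u}{v}=\hbar^{-1}(u*v-v*u)=\{u,v\}+O(\hbar^2).$$
Only even powers of $\hbar$ occur in the bracket of two functions. Let
$l\geq2$, and let $F_i=f_i+O(\hbar)$ be sections of $\cO[[\hbar]]$ on $X$ with
\begin{equation}\label{lifting}
\br{F_i}{F_j}\equiv\hbar^l\chi_{ij}\pmod{\hbar^{l+1}}.
\end{equation}
By the Jacobi identity, $\chi$ is a $2$-cocycle. If we replace $F$ by
$F-\hbar^lg$, then $\chi$ is replaced by $\chi-\delta g$. The class of $\chi$
is the {\em anomaly class} of $F$.

The fact that anomalies vanish on the smooth fibres is due to Garay and van
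Straten \cite{GS2}. We include a proof of the form that we need.

\begin{proposition}\label{anomaly}
The class of $\chi$ in $\HH^2(X\setminus\Sigma,\cC^\bullet)$ is zero.
\end{proposition}

\begin{pf}
We work on $X\setminus\Sigma$ and modulo $\hbar^{l+1}$.

For a polynomial $c$ on $\CC^n$, we define $c(F)$ by substituting ordered
$*$-monomials in the $F_i$. At a point $x$, a $*$-product of $k$ factors
$F_i-f_i(x)$ has order at least $k/2$ in $\hbar$. So $c\mapsto c(F)$ is given
by a differential operator in $c$, and it extends to sections $c$ of
$f^{-1}\cO_S[\hbar]$. Let $c^0$ be the reduction of $c$ modulo $\hbar$. Then
$c(F)\equiv c^0(f)$ modulo $\hbar$, and
\begin{equation}\label{chain}
c(F+\hbar^lh)=c(F)+\hbar^l\sum_i(\partial_ic^0)(f)\,h_i .
\end{equation}
If $\br{F_i}{F_j}=0$ for all $i,j$, then $\br{F_i}{c(F)}=0$. Both identities
are clear for polynomials, and they depend only on finite jets of $c$.

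We take a sufficiently fine open covering $(U_a)$ and write $\chi=\delta g^a$
on $U_a$ and $g^a-g^b=\delta u_{ab}$ on $U_a\cap U_b$. The class of $\chi$ in
$H^2(X\setminus\Sigma,f^{-1}\cO_S)$ is represented, up to sign, by
$$v_{abc}=u_{ab}+u_{bc}-u_{ac}.$$
The elements $F^a_i=F_i-\hbar^lg^a_i$ satisfy $\br{F^a_i}{F^a_j}=0$. The
Koszul complex of the operators $\br{F^a_i}{\cdot}$ is filtered by powers of
$\hbar$, with graded pieces $\cC^\bullet$. So it is exact in positive degrees,
and every element killed by these operators has the form $c(F^a)$ for a
unique $c$.

Let $\Lambda$ be one half of the Euler field of $\CC^{2n}$. The operator
$E=\hbar\partial_\hbar+\Lambda$ is a derivation of the Moyal product, and
therefore
$$E\br{u}{v}=\br{Eu}{v}+\br{u}{Ev}-\br{u}{v}.$$
It follows that $(EF_i^a)_i$ is a cocycle. After refining the covering, we
can write $EF_i^a=\br{F_i^a}{G_a}$. Let $G^0_a$ be the reduction of $G_a$
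modulo $\hbar$, and put $\Lambda_a=\Lambda+\{G^0_a,\cdot\}$. Then
$$\Lambda_af_i=0,\qquad \Lambda_a\{f_i,u\}=\{f_i,(\Lambda_a-1)u\}.$$
Since $F_i^b-F_i^a=\hbar^l\{f_i,u_{ab}\}$, we find
\begin{align*}
\br{F_i^a}{G_a-G_b}&=E(F_i^a-F_i^b)+\br{F_i^b-F_i^a}{G_b}\\
&=-\hbar^l(l+\Lambda_b)\{f_i,u_{ab}\}
=-\hbar^l\{f_i,(l-1+\Lambda_b)u_{ab}\}.
\end{align*}
So there are sections $\kappa_{ab}$ of $f^{-1}\cO_S[\hbar]/(\hbar^{l+1})$ with
$$G_a-G_b+\hbar^l(l-1+\Lambda_b)u_{ab}=\kappa_{ab}(F^a).$$
In particular $\kappa^0_{ab}(f)=G^0_a-G^0_b$.

We add these equalities for the pairs $ab$ and $bc$, and subtract the one for
$ac$. As $\Lambda_cv_{abc}=0$, the left hand side gives
$$\hbar^l\bigl((l-1)v_{abc}+\{G^0_b-G^0_c,u_{ab}\}\bigr).$$
By (\ref{chain}), the right hand side gives
$$(\kappa_{ab}+\kappa_{bc}-\kappa_{ac})(F^a)+\hbar^l\{G^0_b-G^0_c,u_{ab}\}.$$
Hence $\kappa_{ab}+\kappa_{bc}-\kappa_{ac}=\hbar^l(l-1)v_{abc}$. Since
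$l\geq2$, the cocycle $v$ is a coboundary.
\end{pf}

\subsection{The Quantization Theorem}

\begin{theorem}\label{quantization}
Let $f:(\CC^{2n},0)\to(\CC^n,0)$ be a pyramidal integrable system. There are a
neighbourhood $X$ of the origin and series
$$F_i=f_i+\hbar^2f_i^{(2)}+\hbar^4f_i^{(4)}+\cdots\in\cO(X)[[\hbar]],
\qquad i=1,\dots,n,$$
such that $F_i*F_j=F_j*F_i$ for all $i,j$. Moreover, on this neighbourhood,
every family satisfying (\ref{lifting}) is congruent modulo $\hbar^l$ to a
commuting family.
\end{theorem}

\begin{pf}
By theorems \ref{garay} and \ref{main}, we can choose $S$ so that $\cR^2$ is
torsion-free on $S$. The spaces $X$ and $S$ are Stein and the $\cR^k$ are
coherent. Hence
$$H^2\bigl(\Gamma(X,\cC^\bullet)\bigr)=\HH^2(X,\cC^\bullet)=\Gamma(S,\cR^2).$$
Let $F$ satisfy (\ref{lifting}). By proposition \ref{anomaly}, the section of
$\cR^2$ defined by $\chi$ vanishes on $S\setminus D$. So it is zero, and
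$\chi=\delta g$ on $X$. The family $F-\hbar^lg$ satisfies (\ref{lifting}) with
$l+1$ in place of $l$. Repeating this step proves the second assertion.

For the first, we start from $F=f$ and $l=2$. As long as $F$ is even in
$\hbar$, we have $\chi=0$ for odd $l$, and then we take $g=0$.
\end{pf}

\begin{corollary}
Let $f_1,f_2$ be holomorphic germs on $(\CC^4,0)$ with $\{f_1,f_2\}=0$.
Suppose that they define a reduced surface through the origin, and that $df_1$
and $df_2$ have no common zero on this surface except possibly the origin.
Then $(f_1,f_2)$ has a quantization.
\end{corollary}

\begin{pf}
For $n=2$ these hypotheses say that $f$ is pyramidal.
\end{pf}

\begin{corollary}
Give the coordinates of $\CC^{2n}$ positive weights for which $\omega$ is
homogeneous. Let $f$ be a pyramidal integrable system of weighted homogeneous
polynomials. Then the Weyl algebra contains $n$ commuting elements whose
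principal symbols, for the filtration by weight, are $f_1,\dots,f_n$.
\end{corollary}

\begin{pf}
Let $d_i$ be the weight of $f_i$ and $w$ the weight of $\omega$. If $\hbar$ is
given weight $w$, the Moyal product is homogeneous. In each step of the
previous proof we may therefore replace $g_i$ by its homogeneous component of
weight $d_i-lw$. This is a polynomial, and it is zero for $l$ large. So the
$F_i$ are polynomials in the coordinates and $\hbar$, and we put $\hbar=1$.
\end{pf}

\begin{remark}
Outside the quasi-homogeneous case the series $F_i$ are formal in $\hbar$, and
we make no claim about their convergence. The freeness of $H^k(f)$ for
$k\geq2$, which is stronger than what quantization requires, is not proved
here.
\end{remark}

\end{document}
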